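\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\front}{\mathcal F}
\newcommand{\hn}{\mathcal H^n}
\newcommand{\dhn}{\,d\mathcal H^n}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The boundary of almost isoperimetric domains by slicing]{The boundary of almost isoperimetric domains:\\ a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49Q20, 53A07}
\keywords{Isoperimetric inequality, stability}

\begin{abstract}
Aubry and Grosjean showed that, once a piece of small area is discarded, the boundary of an almost isoperimetric set of $\R^{n+1}$ lies at small Hausdorff distance from a sphere. We give a short proof of their theorem, which also doubles both of its exponents. It treats one coordinate at a time and uses only the divergence theorem, slicing by hyperplanes and the classical isoperimetric inequality. No stability result is assumed.
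\end{abstract}

\maketitle

\section{Introduction}

Let $n\geqslant1$. We write $B_x(r)$ for the open ball of $\R^{n+1}$ of centre $x$ and radius $r$, $S_x(r)$ for its boundary, and $\omega_k$ for the volume of the unit ball of $\R^k$.
\smallskip

The letter $\Omega$ always stands for a Borel subset of $\R^{n+1}$ of volume $0<|\Omega|<\infty$ and of finite perimeter $P(\Omega)$. Its volume radius $R_\Omega$ and its isoperimetric deficit $\delta(\Omega)\geqslant0$ are defined by
$$|\Omega|=\omega_{n+1}R_\Omega^{n+1},\qquad P(\Omega)=\bigl(1+\delta(\Omega)\bigr)(n+1)\omega_{n+1}R_\Omega^n .$$
The deficit vanishes only for balls, and the stability problem asks in which sense a set of small deficit must resemble one.

In terms of volume, the sharp answer is
\begin{equation}\label{fraenkel}
\inf_{x\in\R^{n+1}}|\Omega\Delta B_x(R_\Omega)|\leqslant C(n)|\Omega|\,\delta(\Omega)^{1/2}.
\end{equation}
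Hall \cite{Hal} had reached the exponent $1/4$. Fusco, Maggi and Pratelli \cite{FusMagPra} obtained \eqref{fraenkel} by symmetrization. Later proofs use optimal transport (Figalli, Maggi and Pratelli \cite{FigMagPra}), regularity theory (Cicalese and Leonardi \cite{CicLeo}, Fusco and Julin \cite{FusJul}) or calibrations (Hensel and Laux \cite{HenLau}).

In terms of the Hausdorff distance $d_H$, there are estimates by Bonnesen \cite{Bon} in the plane and by Fuglede \cite{Fug} for convex and nearly spherical sets. None can hold for all sets, because a tiny distant component hardly changes the deficit. Aubry and Grosjean \cite{AubGro} proved that an estimate does hold after a small part of the boundary is removed. Our purpose is to give an elementary proof of this result.

\subsection{Hausdorff closeness for arbitrary boundaries}
Let $\front(\Omega)$ and $\nu$ be the reduced boundary and the outer unit normal of $\Omega$. We fix any point $x_\Omega$ such that each of the $n+1$ hyperplanes $\{x_i=(x_\Omega)_i\}$ cuts $\Omega$ into two parts of equal volume. For $\eta\geqslant0$ we consider the shell
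$$A_\eta=\bigl\{x\in\R^{n+1}:\ \bigl||x-x_\Omega|-R_\Omega\bigr|\leqslant\eta R_\Omega\bigr\}.$$

\begin{theorem}\label{Hausdorff}
Put $\beta(n)=\min(\frac1{4n},\frac18)$. If $\delta(\Omega)\leqslant\frac1{C(n)}$, then the set $A(\Omega)=\front(\Omega)\cap A_{\delta(\Omega)^{1/4}}$ satisfies
\begin{enumerate}
\item $\displaystyle\frac{\hn\bigl(\front(\Omega)\setminus A(\Omega)\bigr)}{P(\Omega)}\leqslant C(n)\delta(\Omega)^{1/2}$,
\item $\displaystyle\frac{d_H\bigl(A(\Omega),S_{x_\Omega}(R_\Omega)\bigr)}{R_\Omega}\leqslant C(n)\delta(\Omega)^{2\beta(n)}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{AubGro} asserts these two bounds for some centre, with the exponents $1/4$ and $\beta(n)$. As we may assume $\delta(\Omega)\leqslant1$, it is contained in Theorem \ref{Hausdorff}. We do not revisit the refinements of \cite{AubGro} under curvature bounds, nor the application to Chavel's inequality.

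\begin{remark}\label{volume}
The proof also gives $|\Omega\Delta B_{x_\Omega}(R_\Omega)|\leqslant C(n)|\Omega|\delta(\Omega)^{1/2}$ with the same centre (see Section \ref{sec:remark}). So \eqref{fraenkel} is a by-product of the argument.
\end{remark}

\subsection{An integral bound on the position and the normal}
On the unit sphere, the position vector and the normal coincide. Theorem \ref{Hausdorff} comes from the stability of this identity.

\begin{theorem}\label{integral}
For every $\Omega$, whatever its deficit,
$$\frac1{P(\Omega)}\int_{\front(\Omega)}\min\Bigl(1,\Bigl|\frac{x-x_\Omega}{R_\Omega}-\nu\Bigr|^2\Bigr)\dhn\leqslant140(n+1)(2n+5)^2\,\delta(\Omega).$$
\end{theorem}

\begin{remark}
Apart from the explicit constant and centre, this inequality is known. It is equivalent to \cite[Theorem 1]{HenLau}, a version of the strong form of \eqref{fraenkel} due to Fusco and Julin \cite{FusJul}. Both of those proofs use compactness. An effective version for bounded sets close to a ball appears in \cite{GueMacRam}.
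\end{remark}

\subsection{Relation to earlier proofs}
The proof in \cite{AubGro} starts from the main estimates of \cite{FigMagPra}. These require the Brenier map and the construction of a large subset $G\subset\Omega$ that supports Poincar\'e and trace inequalities. One then compares $\front(G)$ with $\front(\Omega)$, and the area measure of $\front(\Omega)$ with that of the sphere, successively on test functions, cones and balls. One could start instead from \cite{FusJul} or \cite{HenLau}. The former needs the regularity theory of almost minimizers. The latter needs two successive approximations by graphs, spherical harmonics and a compactness argument.

Here all of this is replaced by the study of a single monotone function $\tau$ of one variable. We show that $\nu_1$ is close to $\tau(x_1)$ and that $\tau(x_1)$ is close to $x_1$, and then we sum over the coordinates.

Several ingredients are borrowed. The function $\tau$ is the first component of Knothe's map \cite{Kno}, and Lemma \ref{transport} is a sliced form of Gromov's proof of the isoperimetric inequality \cite{Gro}. Keeping the remainders in that proof and inserting them in Poincar\'e and trace inequalities is the scheme of \cite{FigMagPra}. Lemma \ref{tail} is the usual argument of cutting a set in two, as in \cite{FusMagPra,FigMagPra}. The use of the field $x/|x|$ in \eqref{potential} comes from \cite{FusJul}, and the deduction of Theorem \ref{Hausdorff} from a concentration bound and a density bound follows \cite{AubGro}.

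We have not found the two remaining points in the literature on this problem. First, the $n+1$ one-dimensional maps need not be parts of one transport map, since each is compared with a component of the same vector $\nu$. Second, once $\tau(t)-t$ is truncated, the Poincar\'e and trace inequalities are needed only up to an error of the size of the deficit. In that form they follow from Fubini's theorem on $\Omega$ itself, and no subset $G$ is needed.

\section{Preliminaries}

\subsection{Conventions}
Constants $C(n)$ depend only on $n$, and their value may change at each occurrence. For nonempty sets, $d_H(E,E')$ is the larger of $\sup_{x\in E}\dist(x,E')$ and $\sup_{x\in E'}\dist(x,E)$.

Our statements are invariant under translations and dilations, so from now on $x_\Omega=0$ and $R_\Omega=1$. We abbreviate $\front=\front(\Omega)$, $\delta=\delta(\Omega)$, $B=B_0(1)$, $S=S_0(1)$ and
$$D=P(\Omega)-(n+1)|\Omega|=P(B)\,\delta .$$
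In $\R^{n+1}=\R\times\R^n$ we write $\nu=(\nu_1,\nu')$ and $\Omega_t=\{y\in\R^n:(t,y)\in\Omega\}$. We let $v(t)$ be the $n$-dimensional volume of $\Omega_t$.

\subsection{Some classical results from \cite{Mag}}
The following three facts are all that we quote.

\smallskip\noindent\emph{Divergence theorem} (\cite[Chapter 15]{Mag}). We have $P(\Omega)=\hn(\front)$ and
\begin{equation}\label{div}
\int_\Omega\dive X\,dx=\int_\front\langle X,\nu\rangle\dhn
\end{equation}
for compactly supported $C^1$ fields $X$. Since $|\Omega|$ and $P(\Omega)$ are finite, a cut-off extends \eqref{div} to bounded $C^1$ fields with bounded divergence.

\smallskip\noindent\emph{Isoperimetric inequality} (\cite[Chapter 14]{Mag}). If $E\subset\R^k$ and $0<|E|<\infty$, then
\begin{equation}\label{isop}
P(E)\geqslant k\,|E|\,\bigl(\omega_k/|E|\bigr)^{1/k}.
\end{equation}
For $k=1$ this is the elementary bound $P(E)\geqslant2$.

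\smallskip\noindent\emph{Slicing} (\cite[Chapters 16 and 18]{Mag}). Almost every $\Omega_t$ has finite perimeter in $\R^n$, and for every Borel function $h\geqslant0$,
\begin{equation}\label{slice}
\int_\front h(x_1)|\nu'|\dhn=\int_\R h(t)P(\Omega_t)\,dt .
\end{equation}
For almost every $t$, each of the two open half-spaces $U$ bounded by $\{x_1=t\}$ satisfies
\begin{equation}\label{cut}
P(\Omega\cap U)=\hn(\front\cap U)+v(t).
\end{equation}

\section{Concentration of the boundary near a sphere}

\subsection{Proof of Theorem \ref{integral}}
Define $\tau:\R\to[-1,1]$ by
$$|\Omega\cap\{x_1<t\}|=|B\cap\{x_1<\tau(t)\}| .$$
This function is continuous and nondecreasing, and $\tau(0)=0$ by the choice of $x_\Omega$. The map $s\mapsto|B\cap\{x_1<s\}|$ has derivative $\omega_n(1-s^2)^{n/2}>0$ on $(-1,1)$, so $\tau$ is locally absolutely continuous on the interval $\{|\tau|<1\}$. Being continuous, monotone and constant on either side of that interval, $\tau$ is absolutely continuous on $\R$. We put
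$$\rho=\sqrt{1-\tau^2},\qquad w=\bigl|\sqrt{\tau'}-1\bigr| .$$
Differentiating the definition of $\tau$ gives
\begin{equation}\label{jacobian}
v=\omega_n\rho^n\tau'\quad\text{almost everywhere.}
\end{equation}
The theorem rests on two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{transport}
We have $\displaystyle\ \frac12\int_\front\bigl(\tau(x_1)-\nu_1\bigr)^2\dhn+\int_\R w^2v\,dt\leqslant D$.
\end{lemma}

\begin{lemma}\label{tail}
Let $U_t=\{x_1>t\}$ for $t>0$ and $U_t=\{x_1<t\}$ for $t<0$, and let $K=2n+5$. For almost every $t$,
$$\hn(\front\cap U_t)+|\Omega\cap U_t|\leqslant K\bigl(D+2v(t)\bigr).$$
\end{lemma}

Consider the absolutely continuous function $f(t)=\min(1,|\tau(t)-t|)$. It vanishes at $0$ and equals $1$ for $|t|\geqslant2$. Almost everywhere $|f'|\leqslant|\tau'-1|\leqslant w^2+2w$. Since $f\leqslant1$, it follows that
\begin{equation}\label{f}
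\int_\R f|f'|\,dt\leqslant\int_{-2}^2(\tau'+1)\,dt\leqslant6\qquad\text{and}\qquad f|f'|\leqslant w^2+2fw .
\end{equation}
We now bound the finite quantity
$$J=\int_\front f(x_1)^2\dhn+\int_\Omega f(x_1)^2\,dx .$$
A point $x$ belongs to $U_t$ exactly when $t$ is strictly between $0$ and $x_1$. As $f(0)=0$, this gives $f(x_1)^2\leqslant\int_\R2f(t)|f'(t)|\chi_{U_t}(x)\,dt$. Using in turn Fubini's theorem with Lemma \ref{tail}, then \eqref{f}, then $8Kfw\leqslant\frac12f^2+32K^2w^2$, we find
\begin{align*}
J&\leqslant2K\int_\R f|f'|\,(D+2v)\,dt\\
&\leqslant12KD+\int_\R(4Kw^2+8Kfw)\,v\,dt\\
&\leqslant12KD+(4K+32K^2)\int_\R w^2v\,dt+\frac12\int_\R f^2v\,dt .
\end{align*}
The last term is at most $J/2$, so Lemma \ref{transport} yields $J\leqslant(64K^2+32K)D$. Next, we have $\min(1,|x_1-\nu_1|)\leqslant f(x_1)+|\tau(x_1)-\nu_1|$. By Lemma \ref{transport} again, and since $K\geqslant7$,
$$\int_\front\min\bigl(1,(x_1-\nu_1)^2\bigr)\dhn\leqslant2J+4D\leqslant140K^2D .$$
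Every coordinate hyperplane bisects $\Omega$, so the same bound holds for each coordinate. Since $\min(1,|x-\nu|^2)\leqslant\sum_i\min(1,(x_i-\nu_i)^2)$, we conclude that
\begin{equation}\label{key}
\int_\front\min\bigl(1,|x-\nu|^2\bigr)\dhn\leqslant140(n+1)K^2P(B)\,\delta .
\end{equation}
As $P(B)\leqslant P(\Omega)$, this proves Theorem \ref{integral}.\qed

\subsection{Proof of Lemma \ref{transport}}
Both $(\tau(x_1),\rho(x_1))$ and $(\nu_1,|\nu'|)$ are unit vectors of $\R^2$. Hence, on $\front$,
\begin{equation}\label{unit}
1-\tfrac12\bigl(\tau(x_1)-\nu_1\bigr)^2\geqslant\tau(x_1)\nu_1+\rho(x_1)|\nu'| .
\end{equation}
We integrate the two terms on the right separately. Apply \eqref{div} to the fields $\tau_\varepsilon(x_1)e_1$, where the $\tau_\varepsilon$ are mollifications of $\tau$. We have $|\tau_\varepsilon|\leqslant1$, $\tau_\varepsilon\to\tau$ everywhere and $0\leqslant\tau_\varepsilon'\to\tau'$ almost everywhere. Dominated convergence and Fatou's lemma give
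$$\int_\front\tau(x_1)\nu_1\dhn\geqslant\int_\R\tau'v\,dt .$$
By \eqref{slice}, by \eqref{isop} in $\R^n$ and by \eqref{jacobian},
$$\int_\front\rho(x_1)|\nu'|\dhn=\int_\R\rho\,P(\Omega_t)\,dt\geqslant\int_{\{v>0\}}n\Bigl(\frac{\omega_n\rho^n}{v}\Bigr)^{1/n}v\,dt=\int_{\{v>0\}}n(\tau')^{-1/n}v\,dt .$$
For $s>0$ we have $ns^{-1/n}\geqslant n-\ln s\geqslant n-2(\sqrt s-1)$, and therefore
$$s+ns^{-1/n}\geqslant n+1+(\sqrt s-1)^2 .$$
We take $s=\tau'(t)$, which is positive almost everywhere on $\{v>0\}$ by \eqref{jacobian}. Integrating \eqref{unit} over $\front$ then gives
$$P(\Omega)-\frac12\int_\front\bigl(\tau(x_1)-\nu_1\bigr)^2\dhn\geqslant(n+1)|\Omega|+\int_\R w^2v\,dt ,$$
which is the lemma.\qed

\subsection{Proof of Lemma \ref{tail}}
Fix $t\neq0$ for which \eqref{cut} holds, and put $a=\hn(\front\cap U_t)$, $m=|\Omega\cap U_t|$ and $v=v(t)$. The hyperplane $\{x_1=t\}$ cuts $\Omega$ into two pieces, of volumes $m\leqslant\omega_{n+1}/2$ and $|\Omega|-m\leqslant\omega_{n+1}$. Applying \eqref{cut} and \eqref{isop} to each piece, we get
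$$a+v\geqslant2^{\frac1{n+1}}(n+1)m\geqslant\bigl(n+\tfrac32\bigr)m,\qquad P(\Omega)-a+v\geqslant(n+1)(|\Omega|-m).$$
The second inequality reads $a\leqslant D+v+(n+1)m$. Inserted in the first, it gives $m\leqslant2(D+2v)$. Therefore $a+m\leqslant D+v+(n+2)m\leqslant(2n+5)(D+2v)$.\qed

\section{Domains with small deficit}

\subsection{Proof of Theorem \ref{Hausdorff}}
We may assume $\delta\leqslant1$. On $\front\setminus A(\Omega)$ we have $|x-\nu|\geqslant\bigl||x|-1\bigr|>\delta^{1/4}$. So \eqref{key} implies
\begin{equation}\label{outside}
\hn\bigl(\front\setminus A(\Omega)\bigr)\leqslant C(n)\delta^{1/2}.
\end{equation}
This also holds for $\delta=0$, as the integrand of \eqref{key} is positive on that set. Since $P(\Omega)\geqslant P(B)$, assertion (1) follows. For assertion (2) we use a lower density bound.

\begin{proposition}\label{density}
For every $z\in S$ and $0<r\leqslant\frac12$,
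$$\hn\bigl(\front\cap B_z(3r)\bigr)\geqslant\frac{r^n}{C(n)}-C(n)\frac{\delta}{r^2}.$$
\end{proposition}

Let $r_0=C_1(n)\delta^{2\beta(n)}=C_1(n)\max(\delta^{\frac14},\delta^{\frac1{2n}})$, where $C_1(n)\geqslant1$ is to be chosen. For $r_0<r\leqslant\frac12$ we have $\delta/r^2\leqslant\delta^{1/2}$ and $r^n>C_1(n)^n\delta^{1/2}$. If $C_1(n)$ is large enough, Proposition \ref{density} and \eqref{outside} thus give
$$\hn\bigl(A(\Omega)\cap B_z(3r)\bigr)\geqslant\frac{r^n}{C(n)}-C(n)\delta^{1/2}>0\qquad\text{for all }z\in S .$$
The smallness assumption on $\delta$ ensures that $r_0<\frac12$. Letting $r$ decrease to $r_0$, we obtain $\dist(z,A(\Omega))\leqslant3r_0$ for all $z\in S$. Conversely, every point of $A(\Omega)$ is within $\delta^{1/4}\leqslant r_0$ of $S$. Hence $d_H(A(\Omega),S)\leqslant3r_0$.\qed

\subsection{Proof of Proposition \ref{density}}
Formula \eqref{div} holds for the field $x/|x|$, whose divergence is $n/|x|$. Indeed, it holds for $x/\sqrt{|x|^2+\varepsilon^2}$, and the divergences of these fields are dominated by $(n+1)/|x|\in L^1(\Omega)$. Using $|\Omega|=|B|$ and then $P(B)\leqslant P(\Omega)$, we obtain
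\begin{equation}\label{potential}
\begin{split}
n\int_{\Omega\Delta B}\Bigl|\frac1{|x|}-1\Bigr|\,dx&=\int_B\frac n{|x|}\,dx-\int_\Omega\frac n{|x|}\,dx=P(B)-\int_\front\Bigl\langle\frac x{|x|},\nu\Bigr\rangle\dhn\\
&\leqslant\frac12\int_\front\Bigl|\frac x{|x|}-\nu\Bigr|^2\dhn\leqslant C(n)\delta .
\end{split}
\end{equation}
The last step is \eqref{key} together with $\bigl|\frac x{|x|}-\nu\bigr|\leqslant2\min(1,|x-\nu|)$. For $0<r\leqslant1$ we have $\bigl|\frac1{|x|}-1\bigr|\geqslant\frac r2$ outside $A_r$, so
\begin{equation}\label{shell}
|(\Omega\Delta B)\setminus A_r|\leqslant C(n)\frac\delta r .
\end{equation}

We now slide a bump function across the sphere at $z$. Let $\varphi\in C_c^1(B_0(r))$ take values in $[0,1]$ and equal $1$ on $B_0(r/2)$, and set $u(s)=\int_\Omega\varphi(x-sz)\,dx$. For $|s-1|\leqslant2r$, formula \eqref{div} gives
$$|u'(s)|=\Bigl|\int_\front\varphi(x-sz)\langle z,\nu\rangle\dhn\Bigr|\leqslant\hn\bigl(\front\cap B_z(3r)\bigr).$$
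The ball $B_{(1-2r)z}(r)$ lies inside $B$, the ball $B_{(1+2r)z}(r)$ lies outside $B$, and neither meets $A_r$. Consequently, by \eqref{shell},
\begin{align*}
4r\,\hn\bigl(\front\cap B_z(3r)\bigr)&\geqslant u(1-2r)-u(1+2r)\\
&\geqslant\int_{\R^{n+1}}\varphi\,dx-|(\Omega\Delta B)\setminus A_r|\geqslant\omega_{n+1}\Bigl(\frac r2\Bigr)^{n+1}-C(n)\frac\delta r .
\end{align*}
Dividing by $4r$ completes the proof.\qed

\subsection{Proof of Remark \ref{volume}}\label{sec:remark}
For $0<r\leqslant1$ we have $|A_r|\leqslant C(n)r$, so \eqref{shell} gives $|\Omega\Delta B|\leqslant C(n)(r+\delta/r)$. Take $r=\delta^{1/2}$ if $0<\delta\leqslant1$, and let $r\to0$ if $\delta=0$. For $\delta>1$ the bound $|\Omega\Delta B|\leqslant2|\Omega|$ suffices.\qed

\end{document}
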